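# Length, descents and fixed points of signed permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the joint distribution over the hyperoctahedral group $B_n$ of seven statistics: the length function, the flag-descent number, the flag-major index, and the numbers of excedances, positive fixed points, negative fixed points and negative letters. The formula is a product of explicit matrices. It also determines the joint distribution of these statistics with the pixed points. When the length variable is a root of unity, the formula splits into two rational factors. For no other nonzero value of that variable is it rational.

## 1. Introduction

Foata and Han [FoHa06] gave two $q$-analogs of the fixed point enumeration of $B_n$. The first pairs the flag-major index with fixed points. The second uses the length function, but fixed points then have to be replaced by pixed points. The purpose of this paper is to count by length, flag-major index and fixed points at the same time.

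Earlier work falls into three groups.

- Descents, major index, excedances and fixed points have been treated together, without the length, for $\mathfrak S_n$ [FoHa08], [ShWa10], for $B_n$ (the sextuple distribution of [FoHa09]), and for wreath products [FaZe11], [Hy12].
- The length has been combined with descents and major index, without fixed points or excedances [GaGe79], [BiZe11]. The resulting series factor at roots of unity [Ha25], [Ze26].
- Inversions, excedances and fixed points in $\mathfrak S_n$, without descents, are governed by continued fractions [Bi93], [ClStZe97], [El17].

The closest work is that of Zeng [Ze26]. To each individual colored permutation he attaches a rational kernel recording length, descents and major index when positive fixed points are inserted. The sum over those permutations is left unevaluated. We evaluate the full sum, and include excedances and negative fixed points. To our knowledge the result is new even for the statistic $(\mathrm{inv},\mathrm{des},\mathrm{maj},\mathrm{exc},\mathrm{fix})$ on $\mathfrak S_n$.

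Write $w=x_1x_2\cdots x_n\in B_n$, and let $\chi(A)$ be $1$ or $0$ according as $A$ is true or false. Let $\mathrm{neg}\,w$, $\mathrm{exc}\,w$, $\mathrm{fix}^+w$, $\mathrm{fix}^-w$ be the numbers of $i$ such that $x_i<0$, $x_i>i$, $x_i=i$, $x_i=-i$, respectively. With inv, des and maj taken in the natural order of the integers, put
$$\ell(w)=\mathrm{inv}\,w+\sum_{x_i<0}|x_i|,\qquad \mathrm{fdes}\,w=2\,\mathrm{des}\,w+\chi(x_1<0),\qquad \mathrm{fmaj}\,w=2\,\mathrm{maj}\,w+\mathrm{neg}\,w .$$
The flag-excedance number of [FoHa09] is $2\,\mathrm{exc}+\mathrm{neg}$. We write $(z;p)_n=(1-z)(1-zp)\cdots(1-zp^{n-1})$. All Gaussian binomial and multinomial coefficients are in base $p$, and a multinomial with a negative lower entry is zero.

A *state* is a triple of integers $S=(N,K,H)$ with $0\le N\le K\le H$. Put
$$a=K-N,\qquad b=H-K,\qquad h=a+b,$$
and use primes for a second state $S'$. We define four matrices indexed by states. In the following table $k,r,j$ are nonnegative integers and $m=k+r+j$. The $(S,S')$ entry is the sum of the displayed expression over the values of the indices occurring in that row that lead to $S'$. Only for $\mathbf D$ can there be more than one term.

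| matrix | $S'$ | entry |
|---|---|---|
| $\mathbf A(z)$ | $(N+j,\,K,\,H-k)$ | $\displaystyle {h\brack k,j,h'}\frac{z^{k+j}\,p^{(k+j)H-kj-\binom{k+1}2}}{(zp^{H+N-k};p)_{h+1}}$ |
| $\mathbf B(z)$ | $(N+j,\,K,\,H+r+j)$ | $\displaystyle {b'\brack r,j,b}\frac{z^{r+j}\,p^{(r+j)(H+K)+rN+\binom{r+j+1}2}}{(zp^{H+K};p)_{b'+1}}$ |
| $\mathbf C(z)$ | $(N+j,\,K+m,\,H+r+j)$ | $\displaystyle {a'\brack k,r,j,a-j}\,z^m\,p^{m(H+N+j)+rN+\binom{r+j+1}2}$ |
| $\mathbf D(z)$ | $(N+m+j,\,K+m,\,H+r+j)$ | $\displaystyle {h\brack k,r,j,h-m}\,z^m\,p^{m(H+r)+rN+\binom{r+j+1}2}$ |

Let $\mathbf F$ have the entry $p^{H+N+1}$ at $(S,S+(1,1,1))$ and zeros elsewhere. Let $\boldsymbol\Delta(z)$ be diagonal, with entries
$$\frac{(1-zp^{2H})(1-vzp^{2H})}{1-zY_0p^{2H}}.$$
Put
$$\mathbf P(z)=\mathbf A(vz)\,\boldsymbol\Delta(z)\,\mathbf B(z),\qquad \mathbf Q(z)=\mathbf C(z)\,(\mathbf I+zY_1\mathbf F)\,\mathbf D(z).$$
These are power series in $z$ whose coefficients have finitely many nonzero entries in each row. For such a matrix let $\langle \mathbf M\rangle$ be the sum over $m\ge0$ of its entries at $\big((0,0,0),(m,m,m)\big)$. Define
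$$W_s=W_s(p;(u_c);v,Y_0,Y_1):=\big\langle \mathbf P(u_0)\,\mathbf Q(u_1)\,\mathbf P(u_2)\,\mathbf Q(u_3)\cdots\big\rangle, \tag{1.1}$$
with $s+1$ factors. Let $\Phi_s(u)$ be the value of $W_s$ at $u_c=uq^cZ^{\chi(c\text{ odd})}$. Finally, define $B_n(p,t,q,v,Y_0,Y_1,Z)$ by
$$\sum_{n\ge0}(1+t)\,B_n(p,t,q,v,Y_0,Y_1,Z)\,\frac{u^n}{(t^2;q^2)_{n+1}}=\sum_{s\ge0}t^s\,\Phi_s(u). \tag{1.2}$$

As in [FoHa06], a *weighted signed permutation* is a pair $\binom cw$ with $w\in B_n$ and integers $c_1\ge\cdots\ge c_n\ge0$, subject to two conditions: $c_i$ is odd exactly when $x_i<0$, and $c_i=c_{i+1}$ forces $x_i<x_{i+1}$.

**Theorem 1.1.** *We have*
$$W_s=\sum_{\binom cw}u_{c_1}\cdots u_{c_n}\;p^{\ell(w)}v^{\mathrm{exc}\,w}Y_0^{\mathrm{fix}^+w}Y_1^{\mathrm{fix}^-w}, \tag{1.3}$$
*summed over the weighted signed permutations of all orders with weights at most $s$. Consequently,*
$$B_n(p,t,q,v,Y_0,Y_1,Z)=\sum_{w\in B_n}p^{\ell(w)}t^{\mathrm{fdes}\,w}q^{\mathrm{fmaj}\,w}v^{\mathrm{exc}\,w}Y_0^{\mathrm{fix}^+w}Y_1^{\mathrm{fix}^-w}Z^{\mathrm{neg}\,w}. \tag{1.4}$$

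For $p=v=1$ the product (1.1) collapses to Theorem 1.3 of [FoHa06]; see (5.2). The polynomial of their Theorem 1.2 is recovered in Proposition 6.1.

When negative fixed points are not recorded, a single integer can serve as the state. Define triangular matrices by
$$\mathbf L(z)_{h,k}={h\brack k}\frac{(vz)^{h-k}\,p^{\binom h2-\binom k2}\,(1-vzp^{2k})}{(1-zY_0p^{2k})\,(vzp^k;p)_{h+1}},\qquad
\mathbf U(z)_{k,h}={h\brack k}\frac{z^{h-k}\,p^{\binom{h+1}2-\binom{k+1}2}\,(1-zp^{2k})}{(zp^k;p)_{h+1}}$$
for $0\le k\le h$, the other entries being zero.

**Theorem 1.2.** *For $Y_1=1$ we have*
$$\Phi_s(u)=\sum_{m\ge0}(qZ)^m\big(\mathbf L(u)\mathbf U(u)\,\mathbf L(uq^2)\mathbf U(uq^2)\,\mathbf L(uq^4)\cdots\big)_{0,m}, \tag{1.5}$$
*with $s+1$ factors. In particular,*
$$\sum_{n\ge0}\frac{u^n}{(t;q)_{n+1}}\sum_{\sigma\in\mathfrak S_n}p^{\mathrm{inv}\,\sigma}t^{\mathrm{des}\,\sigma}q^{\mathrm{maj}\,\sigma}v^{\mathrm{exc}\,\sigma}Y_0^{\mathrm{fix}\,\sigma}
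=\sum_{s\ge0}t^s\big(\mathbf L(u)\mathbf U(u)\cdots\mathbf L(uq^s)\mathbf U(uq^s)\big)_{0,0}. \tag{1.6}$$

In the formulas of [FoHa06] and [FoHa09] the coefficient of each $t^s$ is a rational function of $u$. The next theorem says exactly when this remains true. Let $W_s^{<d}$ be the part of the sum (1.3) over those $w$ for which $\#\{l\le i:|x_l|>i\}<d$ for every $i$.

**Theorem 1.3.** *Let $\zeta$ be a primitive $d$-th root of unity and $\varepsilon=(-1)^{d-1}$. Then*
$$W_s(\zeta;(u_c);v,Y_0,Y_1)=W_s^{<d}(\zeta;(u_c);v,Y_0,Y_1)\times W_s\big(1;(\varepsilon^cu_c^d);v^d,0,0\big), \tag{1.7}$$
*and both factors are rational functions. If $p$ is a nonzero complex number that is not a root of unity, then $\Phi_2(u)$ is not rational in $u$.*

The second factor in (1.7) counts weighted signed permutations having no fixed point of either sign. For $d=1$, identity (1.7) is the removal of fixed points in [FoHa06, Proposition 4.1]. For $d\ge2$, it extends the cyclotomic factorizations of [Ha25], [Ze26] to fixed points and excedances.

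Section 2 describes a coding of signed permutations. The three theorems are proved in Sections 3, 4 and 5. Section 6 deals with specializations and with the limits of the result.

## 2. Signed histories

The coding below is a signed variant of the Foata–Zeilberger bijection [FoZe90]. Its labels are chosen so that both the length and the descents can be read from it locally.

A *step* goes from a state $S$ to a state $S'$ and has one of six *types*. A step of type $\alpha,\beta,\gamma$ or $\delta$ carries a *mark* $+$, $\circ$ or $-$, and an integer *label*. For these four types, $S'-S$ is the vector in the table, plus $(0,0,-1)$ if the mark is $+$, or plus $(1,0,0)$ if the mark is $-$. Put $e_0=H'+N\,\chi(\text{the mark is }\circ)$.

| type | letter coded | vector | label | cost |
|---|---|---|---|---|
| $\alpha$ | $x_i>i$ | $(0,0,0)$ | $0\le\xi\le h-1$ | $e_0+\xi$ |
| $\varphi$ | $x_i=i$ | $(0,0,0)$ | none | $2H$ |
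| $\beta$ | $0<x_i<i$ | $(0,0,1)$ | $K\le\lambda\le H'-1$ | $e_0+\lambda$ |
| $\gamma$ | $-i<x_i<0$ | $(0,1,1)$ | $N'\le\lambda\le K$ | $e_0+\lambda$ |
| $\psi$ | $x_i=-i$ | $(1,1,1)$ | none | $H+N+1$ |
| $\delta$ | $x_i<-i$ | $(1,1,1)$ | $0\le\xi\le h-1$ | $e_0+h'-\xi$ |

A *history* is a sequence of consecutive steps from $(0,0,0)$ to some state $(m,m,m)$.

Given $w\in B_n$ and $0\le i\le n$, define $S_i=(N_i,K_i,H_i)$ by
$$N_i=\#\{l>i:x_l<-i\},\qquad K_i=\#\{l>i:x_l<0\},\qquad H_i=\#\{l>i:x_l\le i\}.$$
Then
$$h_i=\#\{l>i:|x_l|\le i\}=\#\{l\le i:|x_l|>i\}.$$
The numbers $H_i$ and $h_i$ are the cut heights used in [Ze26].

We read $w$ from right to left. Position $i$ gives a step from $S_i$ to $S_{i-1}$, whose type is found in the second column of the table. If $|x_i|\ne i$, its mark is $+$ when the letter $i$ lies to the right of position $i$, it is $-$ when the letter $-i$ does, and it is $\circ$ otherwise. Its label is
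$$\xi_i=\#\{l<i:|x_l|>|x_i|\}\quad(\text{types }\alpha,\delta),\qquad \lambda_i=\#\{l>i:x_l<x_i\}\quad(\text{types }\beta,\gamma).$$

For instance, $w=\overline4\;\overline2\;6\;\overline1\;5\;7\;3$ has length $12$ and the following history.

| $i$ | 7 | 6 | 5 | 4 | 3 | 2 | 1 |
|---|---|---|---|---|---|---|---|
| type, mark | $\beta\,\circ$ | $\alpha\,\circ$ | $\varphi$ | $\gamma\,\circ$ | $\alpha\,+$ | $\psi$ | $\delta\,-$ |
| label | 0 | 0 | | 0 | 0 | | 0 |
| $S_{i-1}$ | 001 | 001 | 001 | 012 | 011 | 122 | 333 |
| cost | 1 | 1 | 2 | 2 | 1 | 2 | 3 |

**Proposition 2.1.** *This construction is a bijection of $B_n$ onto the set of histories with $n$ steps.*

*Proof.* The transition rules and the label ranges follow from the definitions. Also $S_n=(0,0,0)$ and $S_0=(m,m,m)$ with $m=\mathrm{neg}\,w$.

To rebuild $w$ from a history, we keep a set $V$ of absolute values not yet placed. We also keep two lists $\Lambda^+$, $\Lambda^-$ of positions waiting for a positive, respectively negative, letter. Each list is arranged in increasing order of those future letters. All three start empty, and their sizes will be $h$, $b$, $a$. For $i=n,\dots,1$, put $x_i=i$ if the step has type $\varphi$, and $x_i=-i$ if it has type $\psi$. Otherwise do the following.

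1. If the mark is $+$, remove the last position of $\Lambda^+$ and give it the letter $i$. If the mark is $-$, remove the first position of $\Lambda^-$ and give it the letter $-i$.
2. For type $\alpha$ or $\delta$, remove the $(\xi+1)$-st largest element of $V$ and place it at position $i$, with sign $+$ or $-$ respectively. For type $\beta$, insert $i$ in $\Lambda^+$ after $\lambda-K$ elements. For type $\gamma$, insert $i$ in $\Lambda^-$ after $\lambda-N'$ elements.
3. If the mark is $\circ$, put $i$ into $V$.

The list used in (1) is nonempty. For type $\beta$ with mark $+$, and for type $\gamma$ with mark $-$, this holds because the label range is nonempty. In the other cases it holds because $S'$ is a state. The label ranges list exactly the choices available in (2). At the end $V$ and both lists are empty, so we have a signed permutation.

Its types, marks and labels $\xi$ are the prescribed ones. For type $\beta$, the smaller letters to the right of $x_i$ are the $K$ negative ones and those given to the predecessors of $i$ in $\Lambda^+$. For type $\gamma$, they are the $N'$ letters at most $-i$ and those given to the predecessors of $i$ in $\Lambda^-$. So the labels $\lambda$ are also the prescribed ones. Finally, every operation above is forced for a signed permutation having the given history. ∎

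**Proposition 2.2.** *The length $\ell(w)$ is the total cost of the history of $w$.*

*Proof.* Define $\lambda_i$ by the above formula for every $i$, so that $\mathrm{inv}\,w=\sum_i\lambda_i$. We have $\lambda_i=H_i$ for type $\varphi$ and $\lambda_i=N_i$ for type $\psi$.

When $|x_i|>i$, put $\mu_i=\#\{l>i:x_l<-|x_i|\}$. For type $\delta$ we have $\lambda_i=\mu_i$. For type $\alpha$, consider the $x_i-i-1$ absolute values strictly between $i$ and $x_i$. Exactly $h_i-1-\xi_i$ of them occur to the left of position $i$, and $N_i-\mu_i$ occur to the right with a negative sign. Hence
$$\lambda_i=H_i+(x_i-i-1)-(h_i-1-\xi_i)-(N_i-\mu_i)=(x_i-i)+\xi_i+\mu_i .$$
Next, since $H=h+N$,
$$\sum_{i=1}^nH_{i-1}=\sum_{|x_l|>l}(|x_l|-l)+\sum_{x_l<0}\min(l,|x_l|)=\sum_{x_l>l}(x_l-l)+\sum_{x_l<0}|x_l|.$$
Therefore, with sums restricted to the indicated types,
$$\ell(w)=\sum_iH_{i-1}+\sum_{\alpha}\xi_i+\sum_{\beta,\gamma}\lambda_i+\sum_\varphi H_i+\sum_\psi N_i+\sum_{\alpha,\delta}\mu_i. \tag{2.1}$$

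The last sum counts the pairs $i<l$ with $|x_i|>i$ and $x_l<-|x_i|$. Put $y=|x_i|$; position $y$ then has mark $\circ$. The pairs with $l>y$ contribute $N_y$ for each position $y$ marked $\circ$. In a pair with $l\le y$, position $l$ has type $\delta$. For a given such $l$, the number of $i<l$ with $l\le|x_i|<|x_l|$ is $h_{l-1}-\xi_l$. Substituting these two counts in (2.1) gives the costs in the table. ∎

Order the types by $\delta<\psi<\gamma<\beta<\varphi<\alpha$.

**Proposition 2.3.** *If positions $i$ and $i+1$ have different types, then $x_i<x_{i+1}$ if and only if the type of $i$ is the smaller one. If they have the same type, then $x_i<x_{i+1}$ holds*

- *always for $\varphi$, and never for $\psi$;*
- *if and only if $\xi_i\ge\xi_{i+1}$, for $\alpha$;*
- *if and only if $\lambda_i\le\lambda_{i+1}$, for $\beta$ and $\gamma$;*
- *if and only if $\xi_i<\xi_{i+1}$, for $\delta$.*

*Proof.* For different types, compare the ranges in the second column of the table and use $x_i\ne x_{i+1}$. The cases $\varphi$ and $\psi$ are clear. For the others, the definitions show that $x_i<x_{i+1}$ is equivalent to $\lambda_i\le\lambda_{i+1}$, and that $|x_i|<|x_{i+1}|$ is equivalent to $\xi_i\ge\xi_{i+1}$. ∎

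## 3. Proof of Theorem 1.1

Call a sequence of consecutive steps a *run* if any two successive steps satisfy the ascent condition of Proposition 2.3. Recall that steps are taken from right to left. A run of positive types therefore consists of steps $\alpha$, then steps $\varphi$, then steps $\beta$. A run of negative types consists of steps $\gamma$, then at most one step $\psi$, then steps $\delta$. Along a run, the labels weakly increase for $\alpha$, weakly decrease for $\beta$ and $\gamma$, and strictly decrease for $\delta$.

**Proposition 3.1.** *Give each step the weight $zp^{\mathrm{cost}}$. Then $\mathbf A(z)$, $\mathbf B(z)$, $\mathbf C(z)$, $\mathbf D(z)$ are the generating matrices of the runs with types in $\{\alpha,\varphi\}$, $\{\varphi,\beta\}$, $\{\gamma\}$, $\{\delta\}$, respectively.*

*Proof.* In the first case, regard a step $\varphi$ as a step $\alpha$ with mark $\circ$ and label $h$. Its cost is unchanged, and the label range for all steps becomes $0\le\xi\le h'$. Since $h$ never increases, in a sequence with weakly increasing labels a step $\varphi$ can only be followed by steps $\varphi$. So the runs are exactly the sequences with weakly increasing labels.

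In the second case, regard a step $\varphi$ as a step $\beta$ with mark $+$ and label $H$. Again its cost is unchanged, and the label range becomes $K\le\lambda\le H$. A genuine step $\beta$ has $\lambda<H'$, so in a sequence with weakly decreasing labels it cannot be followed by a step $\varphi$. So the runs are exactly the sequences with weakly decreasing labels.

Now consider a run of $m$ steps from $S$, with $k$ marks $+$, $r$ marks $\circ$ and $j$ marks $-$. It ends at the triple $S'$ given in the table of Section 1. In each of the four cases $N$, $a$ and $b$ vary monotonically. Hence all intermediate triples are states as soon as $S'$ is one, whatever the order of the marks.

The conditions on the successive labels are also independent of the order of the marks. They are listed below, together with the sum of $p^{\sum\xi}$, $p^{\sum\lambda}$, $p^{\sum\lambda}$, $p^{-\sum\xi}$, respectively:
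$$\begin{array}{lll}
\alpha:&0\le\xi_1\le\dots\le\xi_m\le h-k-j,&{h+r\brack m};\\[3pt]
\beta:&H\ge\lambda_1\ge\dots\ge\lambda_m\ge K,&p^{mK}{b+m\brack m};\\[3pt]
\gamma:&K\ge\lambda_1\ge\dots\ge\lambda_m\ge N+j,&p^{m(N+j)}{a-j+m\brack m};\\[3pt]
\delta:&h>\xi_1>\dots>\xi_m\ge0,&p^{\binom{m+1}2-mh}{h\brack m}.
\end{array}$$
Indeed, the bounds at the other steps follow from the displayed ones. For $\alpha$, $h$ never increases. For $\beta$, $K$ is constant and $H$ never decreases. For $\gamma$, $N$ and $K$ never decrease. For $\delta$, $h$ drops by at most $1$ at each step.

It remains to sum over the words of marks. Order the marks by $+<\circ<-$, let $I$ be the number of inversions of the word of marks, and put
$$E=mH+rN+\binom{r+j+1}2 .$$

For types $\beta$ and $\gamma$, the coordinate $H$ grows by $1$ at each mark other than $+$, and $N$ grows by $1$ at each mark $-$. Thus the terms $H'$ of the costs add up to $mH+\binom{r+j+1}2$, plus the number of inversions involving a mark $+$. The terms $N\chi(\circ)$ add up to $rN$, plus the number of remaining inversions. So $\sum e_0=E+I$.

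For type $\alpha$, the value of $H$ after the $i$-th step of the run is smaller by $i$. So $\sum e_0=E+I-\binom{m+1}2$.

For type $\delta$, the value of $N$ before the $i$-th step is larger by $i-1$ than for type $\beta$. The value of $h$ after it is $h-i$ plus the number of marks $\circ$ so far. A mark $\circ$ in the $i$-th place thus adds $(i-1)+(m-i+1)=m$ to the sum of the terms $e_0+h'$. That sum is therefore $E+I+mr+mh-\binom{m+1}2$.

By MacMahon's formula, $p^I$ sums to ${m\brack k,r,j}$. The four total weights are then $z^mp^E{m\brack k,r,j}$ multiplied by
$$p^{-\binom{m+1}2}{h+r\brack m},\qquad p^{mK}{b+m\brack m},\qquad p^{m(N+j)}{a-j+m\brack m},\qquad p^{mr}{h\brack m}.$$
The last two products are the terms of $\mathbf C$ and $\mathbf D$. In the first case $S'$ does not depend on $r$, and in the second it does not depend on $k$. We have
$${m\brack k,r,j}{h+r\brack m}={h\brack k,j,h'}{h+r\brack r},\qquad {m\brack k,r,j}{b+m\brack m}={b'\brack r,j,b}{b'+k\brack k}.$$
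Summing over $r$, respectively $k$, by means of $\sum_i{n+i\brack i}y^i=1/(y;p)_{n+1}$ gives the entries of $\mathbf A$ and $\mathbf B$. ∎

Let $\mathbf G(z)$ be diagonal with entries $(1-zp^{2H})^{-1}$; it counts the runs of type $\varphi$. The runs of type $\alpha$ alone are counted by $\mathbf A\mathbf G^{-1}$, and those of type $\beta$ alone by $\mathbf G^{-1}\mathbf B$. Now give the steps $\alpha,\varphi,\psi$ the additional weights $v,Y_0,Y_1$. The runs of positive types are then counted by
$$\mathbf A(vz)\mathbf G(vz)^{-1}\cdot\mathbf G(zY_0)\cdot\mathbf G(z)^{-1}\mathbf B(z)=\mathbf P(z), \tag{3.1}$$
and the runs of negative types by $\mathbf Q(z)$.

By Propositions 2.1 and 2.3, a weighted signed permutation with weights at most $s$ amounts to a history cut into $s+1$ possibly empty runs. Run number $c$, for $c=0,\dots,s$, consists of the positions of weight $c$. Its types are positive for even $c$ and negative for odd $c$. With Proposition 2.2 this proves (1.3).

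For (1.4) we use the following identity, valid for each $w\in B_n$ [FoHa06, proof of Proposition 5.4]:
$$\sum_{s\ge0}t^s\sum_{c}q^{c_1+\dots+c_n}=\frac{(1+t)\,t^{\mathrm{fdes}\,w}q^{\mathrm{fmaj}\,w}}{(t^2;q^2)_{n+1}} .$$
The inner sum is over the words $c$, with letters at most $s$, that make $\binom cw$ a weighted signed permutation. Multiply by $u^np^{\ell(w)}v^{\mathrm{exc}\,w}Y_0^{\mathrm{fix}^+w}Y_1^{\mathrm{fix}^-w}Z^{\mathrm{neg}\,w}$ and sum over $n$ and $w$. Comparison with (1.2) and (1.3) gives (1.4). ∎

## 4. Proof of Theorem 1.2

The histories of ordinary permutations use only the states $(0,0,h)$. On these states $j=0$, and
$$\mathbf A(vz)\mathbf G(vz)^{-1}\mathbf G(zY_0)=\mathbf L(z),\qquad \mathbf G(z)^{-1}\mathbf B(z)=\mathbf U(z).$$
So $\mathbf L\mathbf U$ counts all runs of positive types, and $\mathbf L$ counts those with no step $\beta$.

Let $w\in B_n$ have the negative letters $-k_1,\dots,-k_m$, with $k_1<\dots<k_m$. Form $\sigma\in\mathfrak S_{n+m}$ as follows. Add $m$ to each positive letter of $w$, replace the negative letters by $1,\dots,m$ in the same relative order, and put $k_1+m,\dots,k_m+m$ in front. This is a bijection onto the permutations such that $m<\sigma(1)<\dots<\sigma(m)$.

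The last $n$ positions of $\sigma$ have the same descents, excedances and positive fixed points as $w$. The letter $k_i+m$ has $k_i+m-i$ smaller letters to its right. Hence
$$\mathrm{inv}\,\sigma=\ell(w)+\binom m2 .$$

The condition $m<\sigma(1)<\dots<\sigma(m)$ says that the last $m$ steps of the history of $\sigma$ start from $(0,0,m)$ and have type $\alpha$, mark $+$ and label $0$. Their total cost is $\binom m2$. Deleting them gives a bijection from $\{w\in B_n:\mathrm{neg}\,w=m\}$ onto the sequences of $n$ steps of positive types from $(0,0,0)$ to $(0,0,m)$. The total cost is $\ell(w)$, and increasing factors of $w$ correspond to runs.

Write $c_i=2g_i+\chi(x_i<0)$. Then $\binom cw$ is a weighted signed permutation if and only if $g$ is nonincreasing, nonnegative, and $w$ increases on each block of equal $g_i$. Also $\sum c_i=2\sum g_i+m$.

For odd $s$, the bound $c_1\le s$ reads $g_1\le(s-1)/2$, and (1.5) follows. For even $s$, it reads $g_1\le s/2$, with the block $g_i=s/2$ containing only positive letters. That block is an increasing prefix of $w$, so it is positive if and only if $x_i\ge i$ throughout it. This means that its run has no step $\beta$. The last factor is then $\mathbf L(uq^s)$, which proves (1.5).

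Finally let $Z=0$. Then $\Phi_{2s}=\Phi_{2s+1}$, since no odd weight occurs. Divide (1.2) by $1+t$ and replace $t^2,q^2$ by $t,q$ to get (1.6). ∎

## 5. Proof of Theorem 1.3

We begin with $p=1$. Let $f[\rho,\theta]$ be the column vector whose entry at $S$ is $\binom ha\rho^h/\theta^{h+1}$.

**Proposition 5.1.** *For $p=1$ we have $\mathbf Ff[\rho,\theta]=f[\rho,\theta]$ and*
$$\begin{aligned}
\mathbf A(z)f[\rho,\theta]&=f[\rho+z\theta,\ (1-z)\theta], &\quad \mathbf B(z)f[\rho,\theta]&=f[\rho,\ (1-z)\theta-z\rho],\\
\mathbf C(z)f[\rho,\theta]&=f[(1+z)\rho,\ \theta-z\rho], &\quad \mathbf D(z)f[\rho,\theta]&=f[(1+z)\rho+z\theta,\ \theta].
\end{aligned} \tag{5.1}$$

*Proof.* The first assertion holds because $\mathbf F$ preserves $a$ and $b$. For the others we may take $\theta=1$, by homogeneity. Multiply the multinomial coefficient of $\mathbf A$, $\mathbf B$, $\mathbf C$, $\mathbf D$ by $\binom{h'}{a'}$. The result is $\binom ha\binom aj$ times, respectively,
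$$\binom bk,\qquad \binom{h+r}r,\qquad \binom bk\binom{h+r}r,\qquad \binom bk\binom{h-k-j}r .$$
Here $h'=h-k-j$ for $\mathbf A$ and $\mathbf D$, and $h'=h+r$ for $\mathbf B$ and $\mathbf C$. All the sums are now binomial series, and they give (5.1). ∎

For $p=1$ the matrix $\boldsymbol\Delta$ is scalar, and $f[0,1]$ is the indicator vector of the states $(m,m,m)$. Thus $W_s$ is an explicit product divided by the last $\theta$ obtained from $(\rho,\theta)=(0,1)$ through the linear substitutions (5.1). In particular it is rational.

If also $v=1$, then $\mathbf P(z)$ and $\mathbf Q(z)$ both send $f[\rho,\theta]$ to a multiple of $f[\rho+z(\rho+\theta),\ \theta-z(\rho+\theta)]$. The multipliers are $(1-z)/(1-zY_0)$ and $(1+zY_1)/(1+z)$. As $\rho+\theta$ remains equal to $1$, we get
$$W_s(1;(u_c);1,Y_0,Y_1)=\Big(1-\sum_{c=0}^su_c\Big)^{-1}\prod_{c\text{ even}}\frac{1-u_c}{1-u_cY_0}\prod_{c\text{ odd}}\frac{1+u_cY_1}{1+u_c}. \tag{5.2}$$
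With (1.2), this is identity (1.9) of [FoHa06].

*The factorization.* Let $p=\zeta$. Write each nonnegative integer as $n=d\hat n+\check n$ with $0\le\check n<d$. We use the $q$-Lucas theorem [Ol65], as in [Ha25], [Ze26]. It states that a Gaussian multinomial at $\zeta$ vanishes unless the remainders of its lower entries have sum less than $d$. In that case it is the ordinary multinomial of the quotients times the Gaussian multinomial of the remainders.

Expand (1.1) as a sum of *terms*, one for each choice of intermediate states and indices. We claim that in a nonzero term every state satisfies $\check a+\check b<d$. We also claim that the rules relating $(a,b)$ to $(a',b')$ hold separately for quotients and for remainders.

We argue backwards from the final state, where $a=b=0$. The matrices $\boldsymbol\Delta$ and $\mathbf F$ do not change $a$ or $b$. Suppose $\check a'+\check b'<d$, so that $\check h'=\check a'+\check b'$.

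- For $\mathbf A$ and $\mathbf D$ we have $a=a'+j$ and $b=b'+k$. The multinomial forces $\check h'+\check k+\check j<d$; for $\mathbf D$, use $h'=r+(h-m)$. So there is no carry, and $\check a+\check b<d$.
- For $\mathbf B$, the sum $b'=b+r+j$ has no carry. Hence $\check j\le\check b'$, and $a=a'+j$ has no carry. Then $\check a+\check b=\check a'+\check b'-\check r<d$.
- For $\mathbf C$, the sum $a'=k+r+j+(a-j)$ has no carry. Hence $\check k\le\check a'$, and $b=b'+k$ has no carry. Again $\check a+\check b=\check a'+\check b'-\check r<d$.

This proves the claim. A nonzero term therefore splits into two terms. The *upper* one has the quotients as its indices and never uses $\mathbf F$. The *lower* one has the remainders as its indices, keeps the uses of $\mathbf F$, and has $h<d$ throughout. Each state of the original term is $d$ times the upper state plus the lower state. Conversely, any two such terms with nonzero multinomials combine into exactly one term, because all the indices of the lower one are less than $d$.

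We now compare weights. The multinomials factor by the $q$-Lucas theorem. The entries of $\boldsymbol\Delta$ and $\mathbf F$ equal those of the lower term. The powers of $\zeta$ equal those of the lower term, except for the factors coming from $\binom{k+1}2$ and $\binom{r+j+1}2$. For these we use
$$\zeta^{\binom{dn+n'+1}2}=\varepsilon^n\,\zeta^{\binom{n'+1}2}.$$
Each matrix thus contributes the sign $\varepsilon$ raised to the change of $H$ in the upper term. The total sign is $\varepsilon^M$, where $(M,M,M)$ is the final upper state. Since $M$ is also the final value of $K$, it is the degree of the upper term in the variables $u_c^d$ with $c$ odd. This accounts for the substitution $\varepsilon^cu_c^d$.

For the denominators we have
$$(z\zeta^e;\zeta)_{n+1}=(1-z^d)^{\hat n}\,(z\zeta^e;\zeta)_{\check n+1}.$$
So the upper term receives the entries of $(1-z^d)\mathbf A(z^d)$ and $(1-z^d)\mathbf B(z^d)$ at $p=1$. In $\mathbf P(u_c)$ the two extra factors multiply to $(1-v^du_c^d)(1-u_c^d)$. This is the value of $\boldsymbol\Delta(u_c^d)$ at $p=1$ and $Y_0=0$, with $v^d$ in place of $v$. Hence the upper terms add up to the second factor of (1.7).

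The lower terms add up to (1.1) restricted to the states with $h<d$. Along a run counted by any one of the matrices, $h$ is monotone. So this restricted sum is $W_s^{<d}$, and (1.7) is proved.

The second factor is rational by Proposition 5.1. In the first factor, the entries depend on a state only through $a$, $b$ and $N$ modulo $d$. It is therefore computed by finite matrices with rational entries, and is rational too.

*The converse.* Suppose that $p\ne0$ and that $\Phi_2(u)$ is rational in $u$. Its Hankel matrix then has finite rank, and this persists when the other variables are specialized. Take $Z=0$ and $q=v=Y_0=1$. By (1.3) we obtain a rational series
$$g(u)=\sum_nG_nu^n,\qquad G_n=\sum_k{n\brack k}.$$
The recurrence $G_{n+1}=2G_n+(p^n-1)G_{n-1}$ of [GoRo69] gives
$$(1-u)^2g(u)=1+pu^2g(pu).$$
If $g$ has a pole at $u_*$, then $u_*\neq0$, and $g$ also has a pole at $u_*/p$. As there are finitely many poles, $p$ is a root of unity. If $g$ has no pole, it is a polynomial, of degree $e$ say. The leading coefficients then give $p^{e+1}=1$. ∎

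## 6. Specializations

Recall from [FoHa06] that a *desarrangement* is either the empty word or a word whose first trough is in an even position, the letter after the last one being taken as $\infty$. The *pixed factorization* is $w=w^-w^+w^d$, where $w^d$ is the longest right factor that is a desarrangement. The words $w^-$ and $w^+$ are increasing, with negative and positive letters respectively. Their lengths are $\mathrm{pix}^-w$ and $\mathrm{pix}^+w$.

**Proposition 6.1.** *Let $\mathbf J$ be the coefficient of $u$ in $\mathbf P(u)\mathbf Q(uZ)$. Then*
$$\begin{aligned}\sum_{n\ge0}u^n\sum_{w\in B_n}&p^{\ell(w)}v^{\mathrm{exc}\,w}Y_0^{\mathrm{fix}^+w}Y_1^{\mathrm{fix}^-w}Y_2^{\mathrm{pix}^+w}Y_3^{\mathrm{pix}^-w}Z^{\mathrm{neg}\,w}\\
&=\Big\langle(\mathbf I-u\mathbf J)^{-1}\big(\mathbf P(u)\mathbf Q(uZ)\big)^{-1}\mathbf P(uY_2)\,\mathbf Q(uY_3Z)\Big\rangle .\end{aligned}$$

*Proof.* Every word factors in exactly one way as an increasing word followed by a desarrangement. This is clear for an increasing word. Otherwise, let $i$ be the first descent. The desarrangement must begin at $i$ or $i+1$, and the parity of the next trough selects exactly one of the two.

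This factorization depends only on the pattern of ascents and descents. Through Proposition 2.3 it therefore applies to any sequence of steps. Let $\mathbf K$ count the sequences of steps having the pattern of a desarrangement. All sequences are counted by $(\mathbf I-u\mathbf J)^{-1}$, and all runs by $\mathbf P(u)\mathbf Q(uZ)$. Hence
$$(\mathbf I-u\mathbf J)^{-1}=\mathbf K\,\mathbf P(u)\mathbf Q(uZ).$$
The required series is $\langle\mathbf K\,\mathbf P(uY_2)\mathbf Q(uY_3Z)\rangle$. ∎

For $v=Y_0=Y_1=1$ the inner sum is the polynomial of [FoHa06, Theorem 1.2].

More generally, (1.3) determines the joint distribution of all nine statistics
$$(\ell,\ \mathrm{fdes},\ \mathrm{fmaj},\ \mathrm{exc},\ \mathrm{fix}^+,\ \mathrm{fix}^-,\ \mathrm{pix}^+,\ \mathrm{pix}^-,\ \mathrm{neg}).$$
To see this, fix the signs of the letters and a set $X\subset\{1,\dots,n-1\}$ containing every position where the sign changes. Choose weights of the proper parities that drop exactly at the elements of $X$. The corresponding coefficient of $W_s$ counts, by $(\ell,\mathrm{exc},\mathrm{fix}^+,\mathrm{fix}^-)$, the signed permutations with those signs whose descents lie in $X$. Inclusion–exclusion then gives each descent set. The other five statistics are functions of the signs and the descent set.

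For $Z=0$, both generating functions (1.7) and (1.8) of [FoHa06] have the form $f(u)g(uY_0)$. No normalization restores that form once inversions are paired with fixed points.

**Proposition 6.2.** *There are no nonzero constants $\kappa_n$ and power series $f$, $g$, over a field containing $\mathbb Q(p)$ and independent of $Y_0$, such that*
$$\sum_{n\ge0}\frac{u^n}{\kappa_n}\sum_{\sigma\in\mathfrak S_n}p^{\mathrm{inv}\,\sigma}Y_0^{\mathrm{fix}\,\sigma}=f(u)\,g(uY_0).$$

*Proof.* Let $a_{n,k}$ be the coefficient of $Y_0^k$ in the inner sum. The identity would give $a_{n,k}=\kappa_nf_{n-k}g_k$, and hence
$$a_{5,3}\,a_{3,0}\,a_{2,2}=a_{5,2}\,a_{2,0}\,a_{3,3}.$$
But $a_{n,n}=1$, $a_{2,0}=p$, $a_{3,0}=2p^2$, and
$$a_{5,3}=p(4+3p^2+2p^4+p^6),\qquad a_{5,2}=2p^2(3+4p^2+3p^4).$$
The two sides differ. ∎

For generic $p$, then, our formula is a multiple sum. Theorem 1.3 and Proposition 6.2 rule out the rational form and the product form found in [FoHa06]. For $p=1$ the fixed points can be refined to the whole cycle type [GeRe93], [Hy12]. Histories do not record cycles locally, and we have not obtained that refinement for general $p$.
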